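\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\GVol}{\operatorname{Vol}_{\mathrm{guts}}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\Mf}{\overline M_f}
\newcommand{\Voct}{V_{\mathrm{oct}}}

\title[Weil--Petersson length and guts]{Weil--Petersson translation length and the guts of end-periodic mapping tori}
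\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Weil--Petersson translation length of a strongly irreducible end-periodic homeomorphism $f$ is comparable to the volume of the guts of its compactified mapping torus, with constants depending only on the capacity of $f$. As a consequence, Brock's comparison between translation length and volume extends to horizontally prime mapping tori. We also show that it fails in general: at fixed capacity, the volume can be unbounded while the translation length stays bounded. This answers a question of Aramayona, Domat and Leininger.
\end{abstract}
\maketitle

\section{Introduction}

A pseudo-Anosov homeomorphism of a finite-type surface has two basic geometric invariants: the volume of its mapping torus, and its translation length in the Weil--Petersson metric. Brock \cite{Bro03b} proved that their ratio is bounded above and below in terms of the surface alone. On a surface $S$ with finitely many ends, all accumulated by genus, the role of pseudo-Anosov maps is played by the \emph{strongly irreducible end-periodic} homeomorphisms. The mapping torus of such an $f$ has a compactification $\Mf$, which is hyperbolic with totally geodesic boundary \cite{FKLL1}.

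Field, Kent, Leininger and Loving \cite{FKLL2} raised the problem of relating $\Vol(\Mf)$ to a translation length on a Teichm\"uller space. Aramayona, Domat and Leininger \cite[Question 1.1]{ADL} asked for upper and lower bounds in terms of Weil--Petersson translation length, and proposed the square-integrable Teichm\"uller space $\T^2(X)$ as the setting. We show that one of these bounds holds and the other fails, because the Weil--Petersson metric measures a different volume. We first describe the objects involved; details are in Section~\ref{sec:background}.

A hyperbolic structure $X$ on $S$ is \emph{compatible} with $f$ if $f$ is isotopic to a map which is an isometry of $X$ outside a compact set. Such structures always exist, and $f$ acts isometrically on $\T^2(X)$ with translation length
\[ \|f\|_{\WP}=\inf_{X'\in\T^2(X)} d_{\WP}(X',fX'). \]
The \emph{capacity} of $f$, introduced in \cite{FKLL2} as a substitute for the genus of the fiber, records the Euler characteristics of $\partial \Mf$ and of a smallest core of $f$.

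The boundary of $\Mf$ has an attracting part $\partial_+\Mf$ and a repelling part $\partial_-\Mf$. A \emph{horizontal surface} is a closed surface separating the two which minimizes the Thurston norm. Cut $\Mf$ along a maximal family of horizontal surfaces, and discard the $I$--bundles and solid tori in the JSJ decompositions of the pieces. What remains is hyperbolic with totally geodesic boundary. Its volume is the \emph{guts volume} $\GVol(\Mf)$. This is the volume of the sutured guts in the sense of Agol and Zhang \cite{AZ}.

\medskip
\noindent{\bf Translation length vs guts.} Our main theorem determines $\|f\|_{\WP}$ up to a bounded factor.

\begin{mainthm}\label{thm:A}
Let $f\colon S\to S$ be a strongly irreducible end-periodic homeomorphism, and let $X$ be compatible with $f$. Then
\[ \frac1C\,\GVol(\Mf)\le \|f\|_{\WP}\le C\,\GVol(\Mf), \]
where $C$ depends only on the capacity of $f$. The first inequality holds for every $X$ which satisfies Lehner's condition and has $f\in\Mod^2(X)$.
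\end{mainthm}

\medskip
\noindent{\bf Translation length vs volume.} We say that $\Mf$ is \emph{horizontally prime} if every component of every horizontal surface is boundary parallel. In that case the guts are the whole manifold. A simple sufficient condition is given in Section~\ref{ssec:prime examples}.

\begin{maincor}\label{cor:B}
With $f$, $X$ and $C$ as in Theorem~\ref{thm:A}, we have $\Vol(\Mf)\ge \frac1C\|f\|_{\WP}$. If $\Mf$ is horizontally prime, then also $\Vol(\Mf)\le C\|f\|_{\WP}$.
\end{maincor}

Without this hypothesis, no function of the capacity and the translation length bounds the volume.

\begin{mainthm}\label{thm:C}
On the ladder surface there are a hyperbolic structure $X$ and strongly irreducible end-periodic homeomorphisms $f_n$, all compatible with $X$ and of the same capacity, such that $\|f_n\|_{\WP}$ is bounded and $\Vol(\overline M_{f_n})\to\infty$.
\end{mainthm}

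By contrast, the translation length of $f$ on the pants graph is comparable to $\Vol(\Mf)$, with constants depending on the capacity \cite{FKLL1,FKLL2}. In finite type the pants graph and the Weil--Petersson metric are quasi-isometric \cite{Bro03a}. They differ here because the former adds up disjointly supported deformations in $\ell^1$, and the latter in $\ell^2$. A horizontal surface gives arbitrarily long stretches of $S$ on which $f$ acts as a shift. A change of gluing of size $D$ along the surface can be divided among $n$ fundamental domains of such a stretch, and it then costs only $D/\sqrt n$. Theorem~\ref{thm:A} says that, up to a bounded factor, this is the only way in which the Weil--Petersson metric loses volume.

\medskip
\noindent{\bf Closed surfaces.} For a pseudo-Anosov map $\varphi$ of a closed surface $F$, Kojima--McShane \cite{KM} and Brock--Bromberg \cite{BB} bound the volume of the mapping torus by a multiple of $|\chi(F)|^{1/2}\|\varphi\|_{\WP}$; see also Rudd \cite{Rud}. Our lower bound on translation length is local, and so it gives an estimate which does not depend on $F$.

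\begin{maincor}\label{cor:D}
Let $f$ be as in Theorem~\ref{thm:A}, and let $K=S-(U_+\cup U_-)$ be a smallest core. Let $F$ be a closed surface containing $S-(f(U_+)\cup U_-)$ as an essential subsurface, and let $\varphi$ be a homeomorphism of $F$ which agrees with $f$ on $K$. Then $\GVol(\Mf)\le C(\|\varphi\|_{\WP}+1)$, where $C$ depends only on the capacity of $f$.
\end{maincor}

\medskip
\noindent{\bf Further questions.} Our constants are not explicit, and we prove the second inequality of Theorem~\ref{thm:A} only for compatible structures.

\begin{question}
Is $\|f\|_{\WP}$ the same for all $X$ satisfying Lehner's condition with $f\in\Mod^2(X)$? Is this true at least for structures with bounded pieces, in the sense of \cite{ADL}?
\end{question}

\begin{question}
If $\Mf$ is horizontally prime, does $f$ preserve a Weil--Petersson geodesic in $\T^2(X)$ for some compatible $X$?
\end{question}

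\subsection{Outline}
In Section~\ref{sec:traps} we show that horizontal surfaces correspond to subsurfaces of $S$ which $f$ maps into themselves. We call these \emph{traps}, by analogy with the trapping regions of Conley theory. A maximal chain of traps breaks $f$ into prime pieces, each with a combinatorial length $\delta$. (Horizontal surfaces are familiar from sutured manifold theory \cite{Juh,AZ}, and guts are related to the dynamics of pseudo-Anosov flows in \cite{Hua}.)

Section~\ref{sec:lower} contains the main estimate. In a prime piece, the iterates of any arc fill within a bounded time. This prevents the spreading described above and gives $\delta\lesssim\|f\|_{\WP}+1$. In Section~\ref{sec:upper} we carry out the spreading between the pieces, which gives the reverse bound. In Section~\ref{sec:volume} we compare $\delta$ with the volume of a piece, and deduce Theorem~\ref{thm:A} and the corollaries. Theorem~\ref{thm:C} is proved in Section~\ref{sec:examples}.

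\section{Background}\label{sec:background}

Surfaces are oriented, and $f$ preserves orientation. Curves and arcs are simple, essential, and considered up to isotopy. For subsurfaces $A$ and $B$ we write $B-A$ for the closure of the difference.

\subsection{End-periodic homeomorphisms}
A homeomorphism $f$ of $S$ is \emph{end-periodic} if it has a \emph{core}. This is a compact essential subsurface $K$ whose complementary components are neighborhoods of the ends, grouped into two sets $U_+$ and $U_-$, such that $f^{\pm1}(U_\pm)\subset U_\pm$ and the sets $f^{\pm k}(U_\pm)$ leave every compact set as $k\to\infty$. It is \emph{strongly irreducible} if it has no periodic curve, no periodic essential proper line, and no \emph{reducing curve}, that is, no curve with one iterate in $U_+$ and another in $U_-$.

The mapping torus is $S\times\mathbb R/(x,t+1)\sim(f(x),t)$. Adding an endpoint to each flow line that escapes through $U_\pm$ gives a compact manifold $\Mf$, with boundary $\partial_+\Mf\sqcup\partial_-\Mf$. If $f$ is strongly irreducible, then $\Mf$ is irreducible, atoroidal and acylindrical, with incompressible boundary \cite[Proposition 3.1]{FKLL1}.

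We fix a strongly irreducible $f$ and a core $K$ with $|\chi(K)|$ minimal, and set
\[ N=|\chi(K)|+|\chi(\partial_+\Mf)|. \]
The capacity of $f$ determines $N$. From now on, \emph{bounded} means bounded in terms of $N$ alone, and $a\lesssim b$ means $a\le Cb$ with $C$ bounded.

\subsection{The Weil--Petersson metric}
Let $X$ be a hyperbolic structure of the first kind on $S$ which satisfies \emph{Lehner's condition}: the lengths of its closed geodesics have a positive lower bound. Compatible structures have this property. The space $\T^2(X)$ consists of the quasiconformal deformations of $X$ with square-integrable Beltrami coefficient. It is a Hilbert manifold carrying a Weil--Petersson metric \cite{Yan14,Yan17}. As for closed surfaces, the norm of a tangent vector at $X'$ is the least value of
\[ \|\mu\|_2=\Big(\int_{X'}|\mu|^2\,dA\Big)^{1/2} \]
over the Beltrami differentials $\mu$ which represent it. We write $d_{\WP}$ for the path metric. The group $\Mod^2(X)$ of quasiconformal mapping classes with square-integrable Beltrami coefficient acts by isometries, and $\ell_{gX'}(g\alpha)=\ell_{X'}(\alpha)$.

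\subsection{Pants graphs}
Let $V$ be a compact surface, possibly disconnected, of bounded Euler characteristic. We write $\PP(V)$ for its pants graph and $d$ for the distance in it. A \emph{domain} is a connected essential subsurface $Z$ other than an annulus or a pair of pants. An arc or curve \emph{cuts} $Z$ if it cannot be isotoped off $Z$. If $\alpha$ and $\beta$ are systems of disjoint arcs and curves which cut $Z$, then $d_Z(\alpha,\beta)$ is the diameter of their projections to the arc and curve graph of $Z$. It is bounded if some members of $\alpha$ and $\beta$ cut $Z$ and have bounded intersection number.

Let $[x]_\theta$ equal $x$ if $x\ge\theta$ and $0$ otherwise. The distance formula of Masur and Minsky \cite[Theorem 6.12 and Section 8]{MM} says that, for every sufficiently large $\theta$,
\begin{equation}\label{eq:MM}
 d(Q,Q')+1\asymp 1+\sum_{Z}[d_Z(Q,Q')]_\theta ,
\end{equation}
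where the sum is over domains and the constants depend on $V$ and $\theta$.

A pants decomposition is \emph{adapted} to a system of disjoint arcs and curves if it meets each member a bounded number of times. Adapted decompositions exist, since after discarding parallel copies there are finitely many systems up to homeomorphism.

\subsection{Volume and guts}
Let $M$ be a compact orientable $3$--manifold and $P\subset\partial M$ a multicurve. Double $M$ along the complement in $\partial M$ of a neighborhood of $P$, and let $\Vol(M,P)$ be $v_3/2$ times the simplicial volume of the result. Here $v_3$ is the volume of the regular ideal tetrahedron. Put $\Vol(M)=\Vol(M,\emptyset)$. We use three standard facts.

\smallskip
\noindent(V1) Let $M$ be irreducible and atoroidal, with nonempty incompressible boundary of genus at least two. The JSJ annuli of $M$ double to the JSJ tori of the double. They cut $M$ into $I$--bundles, solid tori, and acylindrical parts. The last are hyperbolic with totally geodesic boundary, the annuli becoming cusps, and $\Vol(M)$ is the sum of their volumes. In particular $\Vol(M)$ is either zero or larger than a universal constant. See \cite{Joh,Thu79,AST}.

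\smallskip
\noindent(V2) A \emph{slab of length $k$} is a product $V\times[0,1]$ together with pants decompositions of its two ends at distance $k$ in $\PP(V)$. Let $M$ be as in (V1) or empty, and let $P$ be a pants decomposition of $\partial M$. Suppose that $M'$ is assembled from $M$ and slabs of total length $k$, by gluing along pairs of pants and along the sides of the slabs. If $P'$ is the resulting pants decomposition of $\partial M'$, then
\[ \Vol(M')\le\Vol(M',P')\le\Vol(M,P)+2\Voct\,k , \]
where $\Voct$ is the volume of the regular ideal octahedron. This is Agol's construction \cite{Ago03}; see also \cite{FKLL1}. After drilling the curves of the pants paths, each elementary move contributes a block of volume $\Voct$ or $2\Voct$. The hyperbolic parts glue isometrically along thrice-punctured spheres, the other parts form graph manifolds, and Dehn filling does not increase simplicial volume.

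\smallskip
\noindent(V3) If $\varphi$ is a homeomorphism of a closed hyperbolic surface $F$, with mapping torus $M_\varphi$, then $\|\varphi\|_{\WP}\le C(F)\Vol(M_\varphi)$. For pseudo-Anosov maps, including those of punctured surfaces, this is Brock's theorem \cite{Bro03b}. In general, pass to a power and apply that theorem to the pseudo-Anosov components, acting on the stratum of the Weil--Petersson completion where the reducing curves are pinched. Translation length is homogeneous under powers because the completion is CAT(0); see \cite{DW}.

\begin{definition}
A \emph{horizontal decomposition} of $\Mf$ is a decomposition into compact submanifolds $M_1,\dots,M_r$ with disjoint interiors and $\partial M_i=\Sigma_{i-1}\sqcup\Sigma_i$. Here $\Sigma_0=\partial_+\Mf$ and $\Sigma_r=\partial_-\Mf$, and the $\Sigma_i$ are disjoint closed surfaces, with no sphere or torus components, such that $\chi(\Sigma_i)=\chi(\partial_+\Mf)$. It is \emph{maximal} if, in any refinement, each new component of a surface is parallel to an old one. For a maximal decomposition we set
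\[ \GVol(\Mf)=\sum_i\Vol(M_i). \]
\end{definition}

The surface $\partial_+\Mf$ consists of leaves of a taut foliation, so it is norm-minimizing \cite{Thu86}. Hence each $\Sigma_i$ is incompressible, (V1) applies to each $M_i$, and maximal decompositions exist by Haken finiteness. The guts volume does not depend on the maximal decomposition, by \cite[Theorem 1.1]{AZ} applied to the double of $\Mf$. We do not need this, since our proofs apply to every choice.

\section{Traps and horizontal surfaces}\label{sec:traps}

\subsection{Traps}
\begin{definition}
A \emph{trap} is a closed subsurface $A\subset S$, bounded by essential and pairwise non-isotopic curves, such that $U_+\subset A\subset S-U_-$ and $f(A)\subset A$ up to isotopy. A \emph{chain} is a sequence of traps
\[ \overline{U_+}=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_r=S-U_- . \]
\end{definition}

After absorbing annuli into $U_\pm$, we may assume that $A_0$ and $A_r$ are traps. Since there are no reducing curves, $K$ then has no annular components. So $r\le N$, and every trap has a bounded number of boundary curves. For traps $A\subset B$ we use the following notation throughout:
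\[ Y=B-A,\qquad \Delta_A=A-fA,\qquad \Delta_B=B-fB,\]
\[ W=B-fA=Y\cup\Delta_A=\Delta_B\cup fY. \]
The last identity gives $\chi(\Delta_A)=\chi(\Delta_B)$. Taking $A=A_0$ shows that this number is $\chi(\partial_+\Mf)$. Thus $|\chi(W)|\le N$.

For arguments in the surface, all these subsurfaces are given geodesic boundary. For arguments in $3$--manifolds, we push coincident curves apart, so that the inclusions $A\subset B$ and $fA\subset A$ are into interiors. This only adds annuli. With the latter convention, put
\[ M(A,B)=W\times[0,1]\ \big/\ (x,1)\sim(f(x),0)\ \text{ for } x\in Y . \]
Its boundary has two parts, which are built from $\Delta_A\times1$ and $\Delta_B\times0$ by adding vertical annuli. The surface $Y$ is properly embedded and $\pi_1$--injective in $M(A,B)$.

\begin{lemma}\label{lem:chains}
Every chain determines a horizontal decomposition of $\Mf$ with pieces $M(A_{i-1},A_i)$, and refining the chain refines the decomposition. If $fB\subset A$, then $M(A,B)$ is a product. Up to isotopy and the insertion of product pieces, every horizontal decomposition comes from a chain.
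\end{lemma}

\begin{proof}
The boundary of $\bigcup_k f^{-k}(A)\times[k,k+1]$ in $S\times\mathbb R$ descends to a closed surface $\Sigma_A$ in the mapping torus. It is the union of $\Delta_A$ and vertical annuli, and can be tilted to be transverse to the flow. It has no torus components, since $f$ has no periodic curves. For $A\subset B$, the surfaces $\Sigma_A$ and $\Sigma_B$ can be made disjoint, and they cobound a copy of $M(A,B)$. The flow identifies $\Sigma_{A_0}$ with $\partial_+\Mf$ and $\Sigma_{A_r}$ with $\partial_-\Mf$. If $fB\subset A$, it also identifies $\Sigma_B$ with $\Sigma_A$. This proves the first two statements.

For the last, identify $\Mf$ with $M(\overline{U_+},S-U_-)$, so that $Y=K$. Isotope the interior surfaces $\Sigma_j$ of a horizontal decomposition to meet $K$ in as few curves as possible. These curves are essential. Let $\Sigma_j'\subset W\times[0,1]$ be $\Sigma_j$ cut along $K$. We claim that
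\begin{itemize}
\item[$(\ast)$] no component of $\Sigma'_j$ is an annulus with both boundary curves at the same end of $W\times[0,1]$.
\end{itemize}
Such an annulus is parallel to an annulus in that end. The latter lies in $K\times1$ or $fK\times0$, since $U_\pm$ have no annular components. An innermost one could then be pushed across $K$, contradicting minimality.

Put $K_j^+=K\cap(M_1\cup\dots\cup M_j)$ and $K_j^-=K-K_j^+$, and consider
\[ \widehat\Sigma_j=\Sigma_j'\cup(K_j^-\times1)\cup(fK_j^+\times0). \]
This surface is oriented so that its projection to $W$ preserves orientation on the last two parts. Its boundary projects homeomorphically to $\partial W$, and
\[ \chi(\widehat\Sigma_j)=\chi(\Sigma_j)+\chi(K)=\chi(W). \]
Over each component $W'$ of $W$ there is exactly one component of $\widehat\Sigma_j$ with boundary. It has degree one, so its Euler characteristic is at most $\chi(W')$. There are no spheres. Hence the components with boundary project by homotopy equivalences, and all closed components are tori.

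A torus component is not a component of $\Sigma_j$, so it meets an end of $W\times[0,1]$. It cannot meet both ends, because it bounds a region in $W\times[0,1]$ and the boundary orientation is opposite at the two ends. So it contains an annulus violating $(\ast)$. Thus there are no closed components.

By Waldhausen \cite{Wal}, the regions between consecutive surfaces $\widehat\Sigma_j$ are products. We may therefore change the product structure on $W\times[0,1]$, which changes $f$ by an isotopy, so that each $\widehat\Sigma_j$ is a graph over $W$. Then $fK_j^+$ is disjoint from $K_j^-$. Hence $A_j=U_+\cup K_j^+$ satisfies $fA_j\subset A_j$, the surface $\Sigma'_j$ projects onto $A_j-fA_j$, and $\Sigma_j=\Sigma_{A_j}$.

Finally, suppose that $A_j$ has an annular component. Since there are no periodic curves, some annular component contains no component of $fA_j$, and this violates $(\ast)$. The same argument applies to $S-A_j$. So $A_j$ is a trap. If consecutive traps are isotopic, then the piece between them is a product.
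\end{proof}

Start with a maximal horizontal decomposition, and refine the corresponding chain to a maximal chain $A_0\subset\dots\subset A_r$. This only adds product components to the pieces. We fix this chain from now on, so that
\begin{equation}\label{eq:guts}
 \GVol(\Mf)=\sum_{i=1}^r\Vol(M_i),\qquad M_i=M(A_{i-1},A_i).
\end{equation}

\subsection{Prime pairs}
A pair of traps $A\subsetneq B$ is \emph{prime} if there is no trap strictly between them, and \emph{trivial} if $fB\subset A$. Its \emph{length} is
\[ \delta(A,B)=\min d(Q,Q'), \]
where $Q,Q'\in\PP(W)$ contain $\partial Y$ and $\partial fY$ respectively (peripheral curves aside), and satisfy $Q'\cap fY=f(Q\cap Y)$. We write $\delta_i=\delta(A_{i-1},A_i)$.

\begin{lemma}\label{lem:trivial}
A trivial pair has length zero. In a nontrivial prime pair, $\partial A$ crosses $f\partial B$.
\end{lemma}

\begin{proof}
For a trivial pair, $Y$ and $fY$ have disjoint interiors, so we can take $Q=Q'$. Now let the pair be prime. If $\partial A$ does not cross $f\partial B$, then $A\cup fB$ is a trap, and so it is $A$ or $B$. If it were $B$, then $Y\subset fY$. Comparing areas would give $Y=fY$, and hence a periodic curve. So $fB\subset A$.
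\end{proof}

For the rest of this section, $A\subset B$ is a nontrivial prime pair. An \emph{$A$--arc} is an arc of $Y$ with both ends on $\partial A$, and a \emph{$B$--arc} is one with both ends on $\partial B$.

If $u$ is an $A$--arc, then $fu$ is an essential arc of $W$. After pulling it tight, the components of $fu\cap Y$ are $A$--arcs, which we call the \emph{successors} of $u$. A $B$--arc $s$ is itself an essential arc of $W$. The components of $f^{-1}(s\cap fY)$ are $B$--arcs, which we call the \emph{predecessors} of $s$. Iterating gives successors and predecessors of each \emph{order} $j\ge0$. We count them with multiplicity.

\begin{lemma}\label{lem:fill}
Let $Z$ be a domain of $W$.
\begin{enumerate}
\item Every $A$--arc $u$ has a successor. If $Z\not\subset\Delta_A$, then for every $B$--arc $s$, some predecessor of $s$ of order at most $N$ cuts $Z$.
\item Every $B$--arc $s$ has a predecessor. If $Z\not\subset\Delta_B$, then for every $A$--arc $u$, there is a successor $u'$ of $u$ of order at most $N$ such that $fu'$ cuts $Z$.
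\end{enumerate}
\end{lemma}

\begin{proof}
We prove the two statements about $A$--arcs. Those about $B$--arcs follow in the same way, using $f^{-1}$ and the complements of traps.

Let $E_j$ be the smallest closed subsurface with geodesic boundary which contains $A$ and the successors of $u$ of order at most $j$. Then
\[ A\subsetneq E_0\subset E_1\subset\dots\subset B\qquad\text{and}\qquad fE_j\subset E_{j+1}. \]
The area of $E_j-A$ is a positive multiple of $2\pi$, and is at most $2\pi N$. So $E_j=E_{j+1}$ for some $j\le N$. This $E_j$ is a trap, and therefore equals $B$. Applying $f$, we see that a domain of $W$ which misses all the arcs $fu'$ of order at most $j$ lies outside $fB$, and so in $\Delta_B$.

If $u$ had no successor, then $fE_0\subset A$. So $E_0$ would be a trap, $E_0=B$, and the pair would be trivial.
\end{proof}

By Lemma~\ref{lem:trivial}, $\partial A\cap fY$ contains arcs, and their images under $f^{-1}$ are $B$--arcs. Let $\lambda$ be the set consisting of these arcs and all their predecessors.

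\begin{lemma}\label{lem:lambda}
The set $\lambda$ consists of at most $3N$ disjoint arcs, and cuts every domain of $W$ not contained in $\Delta_A$. For every $B$--arc $s$, the predecessors of $s$ of order at least $3N$ are disjoint from $\lambda$.
\end{lemma}

\begin{proof}
Each arc of $\lambda$ is a component of $Y\cap f^{-k}\partial A$ for some $k\ge1$. The subsurfaces $f^{-k}A$ are nested, so these arcs are disjoint, and there are at most $3N$ of them. Once a generation of predecessors gives no new arc, no later generation does. So we can always take $k\le3N$. The statement about domains follows from Lemma~\ref{lem:fill}. Finally, a predecessor of $s$ of order $j$ is a subarc of $f^{-j}s$. This arc misses $f^{-j}A$, which contains $f^{-k}A$ for all $k\le j$.
\end{proof}

\begin{lemma}\label{lem:essential}
The surface $Y$ is boundary incompressible in $M(A,B)$.
\end{lemma}

\begin{proof}
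A boundary compressing disk lies in $W\times[0,1]$ and meets $Y$ in an $A$--arc or a $B$--arc. Suppose it is an $A$--arc $u$; the other case is symmetric. Projecting the disk to $W$ shows that $u$ or $fu$ is homotopic into $\Delta_A$ relative to its ends. The first is impossible because $u$ is essential in $Y$, and the second because $u$ has a successor.
\end{proof}

\section{Lower bounds on translation length}\label{sec:lower}

In this section $G$ is either $S$ or a closed hyperbolic surface. In the first case $\T$ denotes any square-integrable Teichm\"uller space of $S$ satisfying Lehner's condition, and in the second it denotes the Teichm\"uller space of $G$.

\subsection{Lengths of arcs}
Let $V\subset G$ be a compact essential subsurface without annular components, and let $X\in\T$. For an arc $\alpha$ of $V$, we write $\ell_X(\alpha)$ for the length of its orthogeodesic representative, where $V$ is given geodesic boundary. We use arcs because we will have no control on the length of $\partial V$.

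\begin{lemma}\label{lem:gradient}
For every $L>1$ there is a constant $C(L)$ with the following property. If $\alpha$ is an arc or curve in $V$ with $1\le\ell_X(\alpha)\le L$, then the derivative of $\ell(\alpha)$ at $X$ in the direction $\mu$ has absolute value at most $C(L)\|\mu\|_2$.
\end{lemma}

\begin{proof}
Constants in this proof depend only on $L$. Write $X=\mathbb D/\Gamma$, with $0$ on a lift of $\alpha$, at its midpoint if $\alpha$ is an arc. We claim that nontrivial elements of $\Gamma$ move $0$ a definite distance. For a curve, this is the collar lemma.

For an arc, let $\widetilde V$ be the convex lift of $V$ containing $0$, and let $\beta,\beta'$ be the two boundary geodesics joined by the lift of $\alpha$. Then $\widetilde V$ contains the ideal quadrilateral which they span. An element $\gamma\in\Gamma$ which moves $0$ very little is close to the identity, since it is not elliptic. So $\gamma\widetilde V$ meets the interior of $\widetilde V$, and hence equals $\widetilde V$. The complementary half-planes bounded by $\beta$ and $\gamma\beta$ overlap, so $\gamma\beta=\beta$. Likewise $\gamma\beta'=\beta'$, and therefore $\gamma=1$.

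The length of $\alpha$ is a smooth function of the cross-ratio of four uniformly separated points $a_1,\dots,a_4\in\partial\mathbb D$. For an arc, these are the ends of $\beta$ and $\beta'$. For a curve, take the ends of its axis, an end of the perpendicular at $0$, and the image of that point under the holonomy. By Ahlfors' variational formula (see \cite{GL}), the derivative is at most a constant times $\sum_j\int_{\mathbb D}|\mu|\,|z-a_j|^{-1}dx\,dy$. By the Cauchy--Schwarz inequality,
\[ \Big(\int_{\mathbb D}\frac{|\mu|}{|z-a_j|}\,dx\,dy\Big)^2\le\int_{\mathbb D}\frac{(1-|z|)^{1/2}}{|z-a_j|^2}\,dx\,dy\ \int_{\mathbb D}\frac{|\mu|^2}{(1-|z|)^{1/2}}\,dx\,dy . \]
The first factor on the right is finite. The second is at most a constant times
\[ \int_X|\mu(z)|^2\sum_{\gamma\in\Gamma}e^{-\frac32 d(z,\gamma0)}\,dA . \]
By the claim, a ball of radius $R$ contains $O(e^R)$ points of $\Gamma\cdot0$. So the sum is uniformly bounded.
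\end{proof}

\begin{lemma}\label{lem:projection}
Suppose that $|\chi(V)|\le N$. There is a map $\Pi\colon\T\to\PP(V)$ such that
\begin{enumerate}
\item if $\alpha$ is an arc or curve of bounded $X$--length which cuts a domain $Z\subset V$, then $d_Z(\Pi(X),\alpha)\lesssim1$;
\item $d(\Pi(X),\Pi(X'))\lesssim d_{\WP}(X,X')+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The double of $V$ has a pants decomposition of bounded length, by Bers' theorem. Its intersection with $V$ is a system $b(X)$ of disjoint arcs and curves of bounded length, which cuts every domain. Let $\Pi(X)$ be adapted to $b(X)$. By the collar lemma in the double, arcs and curves of bounded length have bounded intersection number. This gives (1).

If $d_{\WP}(X,X')$ is smaller than a constant depending on $N$, then $b(X)$ has bounded $X'$--length by Lemma~\ref{lem:gradient}. In that case all $d_Z(\Pi(X),\Pi(X'))$ are bounded, and so is $d(\Pi(X),\Pi(X'))$ by \eqref{eq:MM}. Subdividing paths gives (2).
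\end{proof}

\begin{lemma}\label{lem:short arc}
There is a bounded $L\ge2\pi N$ with the following property. Let $V$ be a compact hyperbolic surface with geodesic boundary and $|\chi(V)|\le N$, whose boundary curves are colored with two colors. If some boundary curve is longer than $2\pi N$, then $V$ contains an arc of length at most $L$ whose ends have the same color.
\end{lemma}

\begin{proof}
The collar of width $1$ about the long curve is too large to embed. So the universal cover $\widetilde V\subset\mathbb H^2$ has two boundary geodesics $\beta,\beta'$ at distance at most $2$. Choose $x\in\mathbb H^2$ between them, at distance $1$ from both. Each subtends an angle less than $\pi/2$ at $x$, so at least half of any ball about $x$ lies between them. Choose a bounded $R>1$ such that this ball has area more than $4\pi N$ at radius $R$.

If no third boundary geodesic meets the ball, then its part between $\beta$ and $\beta'$ lies in $\widetilde V$, and so some nontrivial deck transformation moves $x$ by at most $2R$. This transformation cannot preserve $\{\beta,\beta'\}$. In either case, there is a third boundary geodesic within $2R+1$ of $x$. Two of the three have the same color. The shortest essential path with both ends of that color is simple, by the usual surgery at a self-intersection.
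\end{proof}

\subsection{The main estimate}
\begin{proposition}\label{prop:key}
Let $A\subset B$ be a prime pair. Suppose that $W$ is an essential subsurface of $G$, and that $g$ is a homeomorphism of $G$ which acts on $\T$ and agrees with $f$ on $Y$. Then
\[ \delta(A,B)\lesssim\|g\|_{\WP}+1 . \]
\end{proposition}

\begin{proof}
We may assume that the pair is nontrivial. Call a domain $Z\subset W$ \emph{relevant} if it is cut by $f\partial B$ and is not contained in $\Delta_A$. Such a domain is not contained in $\Delta_B$ either.

\smallskip
\noindent\emph{Step 1: reduction to relevant domains.} Let $Q_Y\in\PP(Y)$ be adapted to $\lambda$. Extend $f\partial B\cup fQ_Y$ arbitrarily to $Q''\in\PP(W)$. Let $Q_A\in\PP(\Delta_A)$ be adapted to $Q''\cap\Delta_A$, and put $Q=\partial A\cup Q_Y\cup Q_A$. Let $Q_B\in\PP(\Delta_B)$ be adapted to $Q\cap\Delta_B$, and put $Q'=f\partial B\cup fQ_Y\cup Q_B$. Then $\delta(A,B)\le d(Q,Q')$.

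If $Z\subset\Delta_B$, then $d_Z(Q,Q')\lesssim1$ by the choice of $Q_B$. If $Z\not\subset\Delta_B$, then $Z$ is cut by a curve common to $Q'$ and $Q''$. So $d_Z(Q,Q')\lesssim1$ for $Z\subset\Delta_A$ as well, by the choice of $Q_A$.

Now let $Z\not\subset\Delta_A$. Then $Z$ is cut by $\partial A\cup Q_Y$ and by $\lambda$, so $d_Z(Q,\lambda)\lesssim1$. If moreover $Z\subset fY$, then $d_Z(Q',\lambda)\lesssim1$, because the arcs of $\lambda\cap fY$ belong to $f\lambda$, to which $fQ_Y$ is adapted.

Thus $d_Z(Q,Q')$ is bounded unless $Z$ is relevant, and for relevant $Z$ we have
\begin{equation}\label{eq:relevant}
 d_Z(Q,Q')\le d_Z(\lambda,f\partial B)+C
\end{equation}
with $C$ bounded.

\smallskip
\noindent\emph{Step 2: the case of no growth.} Suppose that some $B$--arc has only one predecessor of order $4N+1$. By Lemma~\ref{lem:fill}, it has exactly one predecessor $s_j$ of each order $j\le4N$, and $s_j$ crosses $f\partial B$ at most twice. Every relevant $Z$ is cut by some $s_j$ with $3N\le j\le4N$, and this arc is disjoint from $\lambda$ by Lemma~\ref{lem:lambda}. So $d_Z(\lambda,f\partial B)\lesssim1$, and $\delta(A,B)\lesssim1$ by \eqref{eq:relevant} and \eqref{eq:MM}.

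We may therefore assume that every $B$--arc has at least two predecessors of order $4N+1$.

\smallskip
\noindent\emph{Step 3: short arcs of both kinds.} The predecessors $s'$ of a $B$--arc $s$ give disjoint subarcs $fs'$ of $s$. The successors $u'$ of an $A$--arc $u$ are disjoint subarcs of $fu$. Since $g=f$ on $Y$, every $X\in\T$ satisfies
\begin{equation}\label{eq:lengths}
 \sum_{s'}\ell_{g^{-1}X}(s')\le\ell_X(s),\qquad \sum_{u'}\ell_{gX}(u')\le\ell_X(u).
\end{equation}
Let $m(X)>0$ be the length of the shortest $B$--arc. Then $m(g^{-1}X)\le m(X)$ and $m(g^{-4N-1}X)\le m(X)/2$.

Take a path of length $\tau\le\|g\|_{\WP}+1$ from a point of $\T$ to its image, and extend it to a $g$--invariant path. Along this path, $m$ takes arbitrarily small and arbitrarily large values. By Lemma~\ref{lem:gradient}, its truncation to $[1,L+2]$ is continuous, where $L$ is the constant of Lemma~\ref{lem:short arc}. So the path contains a point $X$ with
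\[ m(g^{-1}X)=L+1 . \]
Let $s$ be a $B$--arc realizing this minimum.

Let $c$ be a component of $\partial A$ which crosses $f\partial B$. It is a boundary curve of $Y$, and it contains the image under $f$ of a $B$--arc. Hence $\ell_X(c)\ge L+1$. By Lemma~\ref{lem:short arc}, there is an $A$--arc or a $B$--arc of $X$--length at most $L$. Since $m(X)\ge L+1$, it is an $A$--arc $u$.

\smallskip
\noindent\emph{Step 4: conclusion.} Let $Z$ be relevant, and let $\Pi\colon\T\to\PP(W)$ be the map of Lemma~\ref{lem:projection}. By Lemma~\ref{lem:fill}, there is a successor $u'$ of $u$, of order $j\le N$, such that $fu'$ cuts $Z$. The arc $fu'$ is disjoint from $f\partial B$, and has length at most $L$ in $g^{j+1}X$ by \eqref{eq:lengths}. Similarly, $Z$ is cut by a predecessor of $s$ of some order $k$ with $3N\le k\le4N$. This arc is disjoint from $\lambda$, and has length at most $L+1$ in $g^{-k-1}X$. So \eqref{eq:relevant} gives
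\[ d_Z(Q,Q')\le d_Z\big(\Pi(g^{-k-1}X),\Pi(g^{j+1}X)\big)+C' \]
with $C'$ bounded. Only boundedly many pairs $(j,k)$ occur, and for each of them $d_{\WP}(g^{-k-1}X,g^{j+1}X)\le(5N+2)\tau$. Apply \eqref{eq:MM} with threshold $\theta+C'$ on the left and $\theta$ on the right. We obtain
\[ d(Q,Q')\lesssim1+\sum_{j,k}d\big(\Pi(g^{-k-1}X),\Pi(g^{j+1}X)\big)\lesssim\tau+1 . \qedhere\]
\end{proof}

\subsection{A definite lower bound}
The next statement will remove additive constants. Its proof is close in spirit to the lower bound on stretch factors of Loving and Wu \cite{LW}.

\begin{proposition}\label{prop:gap}
We have $\GVol(\Mf)\gtrsim1$. If $f$ acts on $\T$, then $\|f\|_{\WP}\gtrsim1$.
\end{proposition}

\begin{proof}
Since $\Mf$ is not a product, the chain contains a nontrivial pair. Let $A\subset B$ be the last one, and put $M=M(A,B)$. Then $\Sigma_B$ is parallel to $\partial_-\Mf$. As $\Mf$ is acylindrical, $M$ contains no essential annulus, even a singular one, with both boundary curves on $\Sigma_B$. By Lemma~\ref{lem:essential}, no $B$--arc is homotopic into $\partial M$. In particular, $M$ is not a product.

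Suppose that $\Vol(M)=0$, so that $M$ is a union of solid tori and $I$--bundles over hyperbolic surfaces. Every $I$--bundle meeting $\Sigma_B$ is a product with its other end on $\Sigma_A$. Since $\chi(\Sigma_A)=\chi(\Sigma_B)$, there are no other $I$--bundles. Each solid torus then meets $\Sigma_A$ and $\Sigma_B$ in alternating annuli. It meets $\Sigma_B$ in a single longitudinal annulus, as otherwise it would contain a forbidden annulus. So $M$ is a product, a contradiction. The first statement now follows from (V1).

Let $\lambda'$ be a minimal nonempty subset of $\lambda$ closed under taking predecessors. An arc with exactly one predecessor is properly homotopic to it in $M$, by pushing it through $W\times[0,1]$ and sliding its ends along $\Delta_B$. If this held for every arc of $\lambda'$, we would get a proper homotopy from a $B$--arc to itself whose trace has nonzero intersection number with $Y$. This would be a forbidden annulus. So some arc of $\lambda'$ has two predecessors. By minimality, every arc of $\lambda'$ has at least two predecessors of order $3N$.

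By \eqref{eq:lengths}, the least length $m'$ of an arc of $\lambda'$ satisfies $m'(f^{3N}X)\ge2m'(X)$. So any $f$--invariant path contains a point $X$ with $m'(X)=1$. The arc realizing this has length at least $2$ in $f^{3N}X$. By Lemma~\ref{lem:gradient}, $3N$ periods of the path have length at least a universal constant.
\end{proof}

\section{Spreading out the pieces}\label{sec:upper}

Let $X$ be compatible with $f$. All structures in this section agree with $X$ outside a compact set, and so lie in $\T^2(X)$. The first estimate below goes back to Wolpert \cite{Wol}. The fact that twisting can cost little Weil--Petersson translation length is exploited for closed surfaces in \cite{LMST}.

\begin{lemma}\label{lem:moves}
Let $X'$ and $X''$ be two such structures.
\begin{enumerate}
\item If they differ by a twist along a curve of length $1$, then $d_{\WP}(X',X'')\lesssim1$.
\item Suppose that they agree outside a compact subsurface $V$ with $|\chi(V)|\le N$. Let $Q',Q''\in\PP(V)$, and suppose that the curves of $Q'\cup\partial V$ have length $1$ in $X'$, and those of $Q''\cup\partial V$ have length $1$ in $X''$. Then $d_{\WP}(X',X'')\lesssim d(Q',Q'')+1$.
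\item Suppose that the curves of a pants decomposition of $S$ have lengths in $[1/b,b]$ in both structures, and that the Fenchel--Nielsen coordinates differ by a finitely supported vector $v$. Then $d_{\WP}(X',X'')\le C(b)\|v\|_{\ell^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The collar of the curve has modulus greater than $1$. Replace it by an annulus of larger modulus $t$. Changing $t$, or the twist, at unit speed is represented by a Beltrami differential of size $O(1/t)$ supported in the middle third of this annulus. By the Schwarz lemma, the middle third has hyperbolic area $O(1/t)$. So both deformations have norm $O(t^{-3/2})$. Now increase $t$ to a very large value, perform the twist, and decrease $t$ again.

(2) Up to homeomorphism there are two elementary moves. For each, fix a path of hyperbolic metrics on its support, constant near the boundary and with boundary lengths $1$. We choose the path so that the old curve has length $1$ at the start, and the new curve has length $1$ at the end. Any elementary move is realized by a twist along the old curve followed by one of these paths, and so has bounded cost. After $d(Q',Q'')$ moves, it remains to correct the twists along $Q''\cup\partial V$, using (1).

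(3) Follow the straight segment in these coordinates. Each coordinate vector is represented by a Beltrami differential supported in the adjacent pairs of pants, whose size is controlled by $b$. The supports have area at most $4\pi$ and overlap with multiplicity at most $6$.
\end{proof}

\begin{proposition}\label{prop:upper}
$\|f\|_{\WP}\lesssim1+\sum_i\delta_i$.
\end{proposition}

\begin{proof}
Write $Y_i=A_i-A_{i-1}$, $\Delta_i=A_i-fA_i$ and $W_i=Y_i\cup\Delta_{i-1}=\Delta_i\cup fY_i$. Let $Q_i,Q_i'\in\PP(W_i)$ realize $\delta_i$. For a large $n$, consider the nested subsurfaces $f^{-ni}A_i$. We have
\[ f^{-ni}A_i-f^{-n(i-1)}A_{i-1}=f^{-ni}\big(Y_i\cup\Delta_{i-1}\cup f\Delta_{i-1}\cup\dots\cup f^{n-1}\Delta_{i-1}\big). \]
So $S$ is tiled by the surfaces $f^{-ni}Y_i$ and, for each $i$, a \emph{run} of consecutive translates of $\Delta_i$. The runs with $0<i<r$ have $n$ tiles. The run with $i=0$ has no last tile, and the run with $i=r$ has no first tile. The map $f$ takes each tile of a run, other than the last, to the next one. Hence the tiling agrees with its image under $f$ outside the subsurfaces
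\[ V_i=f^{-ni}W_i,\qquad 1\le i\le r. \]
Here $V_i$ is the union of $f^{-ni}Y_i$ and the first tile of run $i-1$. It is also the image under $f$ of the union of $f^{-ni}Y_i$ and the last tile of run $i$.

The closed surface $\Sigma_i=\Sigma_{A_i}$ is obtained from $\Delta_i$ by identifying boundary curves. Choose a smooth path $\sigma_i\colon[0,1]\to\T(\Sigma_i)$, constant near its ends and independent of $n$, as follows.
\begin{itemize}
\item For $i<r$, the curves of $\partial\Delta_i$ and $Q_{i+1}\cap\Delta_i$ have length $1$ in $\sigma_i(0)$.
\item For $i>0$, the curves of $\partial\Delta_i$ and $Q'_i\cap\Delta_i$ have length $1$ in $\sigma_i(1)$.
\item The points $\sigma_0(1)$ and $\sigma_r(0)$ are the structures which the ends of $X$ induce on $\partial_+\Mf$ and $\partial_-\Mf$.
\end{itemize}
Choose Fenchel--Nielsen coordinates on $\Sigma_i$, for a pants decomposition containing the image of $\partial\Delta_i$, and pull them back to run $i$.

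Define a structure $X_n$ by giving the $j$th tile of run $i$ the coordinates of $\sigma_i(j/n)$. A curve between two tiles of a run takes the values of the earlier tile. On run $0$ we do this for the first $n$ tiles, and on run $r$ for the last $n$ tiles, and we continue with constant coordinates. On $f^{-ni}Y_i$, give length $1$ to the boundary and to the curves of $f^{-ni}Q_i$. For large $n$, all curves at the ends of the runs have length $1$, so these parts can be glued, with arbitrary twists. The structure $X_n$ agrees with $X$ outside a compact set.

We compare $X_n$ with $fX_n$. In $V_i$, the curves of $f^{-ni}Q_i$ have length $1$ in $X_n$, and those of $f^{-ni}Q_i'$ have length $1$ in $fX_n$. By Lemma~\ref{lem:moves}(2), we can change $X_n$ to agree with $fX_n$ on every $V_i$ at a cost $\lesssim1+\sum\delta_i$.

There are boundedly many curves at the ends of the runs of the two tilings. Those which are not in the interior of some $V_i$ have length $1$ in both structures, so their twists can be corrected at bounded cost by Lemma~\ref{lem:moves}(1).

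The remaining coordinates differ in $O(n)$ entries, each by $O(1/n)$, and all lengths lie in a compact subset of $(0,\infty)$. These constants depend on the paths $\sigma_i$ but not on $n$. By Lemma~\ref{lem:moves}(3), the remaining cost is $O(n^{-1/2})$. Letting $n\to\infty$ completes the proof.
\end{proof}

\section{Translation length and guts volume}\label{sec:volume}

To bound the volume of a piece from below, we place it in a closed mapping torus of bounded genus and comparable volume, and apply Proposition~\ref{prop:key} there.

\subsection{Pinching the boundary}
The next lemma adapts the argument used in \cite{FKLL2} to bound the boundary length of a minimal core. The new point is that the pieces may contain essential annuli.

\begin{lemma}\label{lem:pinch}
Let $A\subset B$ be a nontrivial prime pair, let $M=M(A,B)$, and let $J=\partial Y\subset\partial M$. There is a pants decomposition $P$ of $\partial M$, containing each curve of $J$, with $\Vol(M,P)\lesssim\Vol(M)+1$.
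\end{lemma}

\begin{proof}
It suffices to find a pants decomposition $P_0$ with $\Vol(M,P_0)\lesssim\Vol(M)$ which meets $J$ a bounded number of times. Indeed, there are then boundedly many possibilities for $(P_0,J)$ up to homeomorphism. So $J$ extends to some $P$ at bounded distance from $P_0$, and (V2) applies.

Let $\mathcal A$ be the union of the JSJ annuli of $M$. Isotope $Y$ to minimize first $J\cap\partial\mathcal A$ and then $Y\cap\mathcal A$. By Lemma~\ref{lem:essential}, the double of $Y$ is $\pi_1$--injective in the double of $M$, and $Y\cap\mathcal A$ consists of essential circles and arcs. No three of these arcs are parallel in $Y$. Otherwise two adjacent rectangles of $Y$ would double to essential annuli on the two sides of a JSJ torus, and the two sides would have matching Seifert fibrations. Hence $J\cap\partial\mathcal A$ has bounded size.

We put the curves of $\partial\mathcal A$ in $P_0$, and choose the rest in each JSJ part. In an $I$--bundle, the components of $Y$ which meet $\partial M$ are vertical \cite{Joh}. Choose a pants decomposition of the base adapted to their projections, allowing one-sided curves, and add its preimage in $\partial M$ to $P_0$. This part contributes no volume to $(M,P_0)$, and neither do the solid tori.

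Now consider an acylindrical part. Its double $H$ is a finite-volume hyperbolic manifold, with a reflection fixing a totally geodesic surface $\Sigma$ of bounded area. Add to $P_0$ a pants decomposition $P_H$ of $\Sigma$ of bounded length. It remains to show that $\operatorname{vol}(H\setminus P_H)\lesssim\operatorname{vol}(H)$, and that $J$ meets $P_H$ a bounded number of times.

Call a point \emph{$\epsilon$--thick} if it lies on no essential loop shorter than $\epsilon$. Choose $\epsilon\gtrsim1$, less than half the Margulis constant, with two properties. First, the only curves of $P_H$ which leave the $\epsilon$--thick part $\Sigma^\epsilon$ of $\Sigma$ are those shorter than $\epsilon$. Second, every geodesic arc crossing a pair of pants of $P_H$ has length at least $\epsilon$ in $\Sigma^\epsilon$.

Each point of $\Sigma^\epsilon$ lies on two non-commuting loops of bounded length. By the Margulis lemma, it is therefore $\eta$--thick in $H$, for some $\eta\le\epsilon$ with $\eta\gtrsim1$. The product of the reflections in two lifts of $\Sigma$ is a deck transformation, so:
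\begin{itemize}
\item[$(\dagger)$] only one lift of $\Sigma$ to $\mathbb H^3$ comes closer than $\eta/4$ to a given point over $\Sigma^\epsilon$.
\end{itemize}

Two lifts of curves of $P_H$ in the same lift of $\Sigma$ are a definite distance apart, by the collar lemma. If two lifts in different planes were closer than $\eta/4$, then by $(\dagger)$ both curves would be shorter than $\epsilon$, contradicting the Margulis lemma. So the link $P_H$ has an embedded tubular neighborhood of radius $R\gtrsim1$. Agol's drilling estimate \cite[Theorem 2.1 and the following remark]{Ago02} gives
\[ \operatorname{vol}(H\setminus P_H)\le(\coth R)^{5/2}(\coth2R)^{1/2}\operatorname{vol}(H)\lesssim\operatorname{vol}(H). \]

Let $V$ be a component of the intersection of $Y$ with the acylindrical part. Let $J_V$ consist of the arcs and the non-peripheral curves of $V\cap\Sigma$, and suppose it is nonempty. The double $DV$ of $V$ along $J_V$ has bounded negative Euler characteristic, is $\pi_1$--injective in $H$, and has parabolic boundary. Extend $J_V$ to an ideal triangulation of $DV$ spinning about its closed curves, and straighten. This gives a pleated surface $DV\to H$ of bounded area, which takes $J_V$ to its geodesic representative in $\Sigma$.

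Suppose that $J_V\cap\Sigma^\epsilon$ is very long. Then it contains many points which are pairwise at least $\eta$ apart along $J_V$. They are $\eta$--thick in $DV$, so two of them are joined in $DV$ by a path shorter than $\eta/4$. This path joins two distinct lifts of components of $J_V$ in the universal cover of $DV$. By $(\dagger)$, both lifts map into the same lift of $\Sigma$. The two lifts of the involution of $DV$ which fix these lines then compose to a nontrivial element of $\pi_1DV$ which is trivial in $\pi_1H$. This is a contradiction.

So $J_V\cap\Sigma^\epsilon$ has bounded length, and $J_V$ meets $P_H$ a bounded number of times by the choice of $\epsilon$. There are boundedly many such $V$, which completes the proof.
\end{proof}

\subsection{The volume of a piece}
\begin{proposition}\label{prop:volume}
For every prime pair $A\subset B$,
\[ \Vol(M(A,B))\le2\Voct\,\delta(A,B)\qquad\text{and}\qquad\delta(A,B)\lesssim\Vol(M(A,B))+1 . \]
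\end{proposition}

\begin{proof}
The manifold $M=M(A,B)$ is obtained from a slab of length $\delta(A,B)$ by gluing the pairs of pants of $Y$ to those of $fY$. So the first inequality is (V2). For the second, we may assume that the pair is nontrivial.

Let $F$ be the closed surface obtained by gluing a connected surface of genus one to the whole boundary of $S-(fU_+\cup U_-)$. It has bounded genus and contains $W$. The sets $U_\pm$ have no compact components, so $F-K$ and $F-fK$ are connected. They have the same Euler characteristic and the same number of boundary curves. Hence $f|_K$ extends to a homeomorphism $\varphi$ of $F$.

Let $P$ be given by Lemma~\ref{lem:pinch}. It determines $Q_A\in\PP(\Delta_A)$ and $Q_B\in\PP(\Delta_B)$. Let $Q_0$ be the union of $\partial W$ and a pants decomposition of $F-W$. Then $\varphi(Q_A\cup Q_0)$ and $Q_B\cup Q_0$ give pants decompositions of $F-fY$. The pure mapping class group of this surface acts cocompactly on its pants graph. So we can change $\varphi$ outside $Y$ to put these two decompositions at bounded distance.

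The mapping torus $M_\varphi$ is now assembled from $(M,P)$, a slab of length zero over $F-W$, and a slab of bounded length over $F-fY$. By Proposition~\ref{prop:key}, (V3), (V2) and Lemma~\ref{lem:pinch}, in this order,
\[ \delta(A,B)\lesssim\|\varphi\|_{\WP}+1\lesssim\Vol(M_\varphi)+1\lesssim\Vol(M,P)+1\lesssim\Vol(M)+1 .\qedhere \]
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Recall that $r\le N$. Let $X$ satisfy Lehner's condition, with $f\in\Mod^2(X)$. By \eqref{eq:guts}, Proposition~\ref{prop:volume}, and Proposition~\ref{prop:key} applied with $G=S$ and $g=f$,
\[ \GVol(\Mf)\lesssim\sum_i\delta_i\lesssim\|f\|_{\WP}+1 . \]
If $X$ is compatible with $f$, then Propositions~\ref{prop:upper} and~\ref{prop:volume} give
\[ \|f\|_{\WP}\lesssim1+\sum_i\delta_i\lesssim\GVol(\Mf)+1 . \]
Proposition~\ref{prop:gap} absorbs the additive constant in both lines.
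\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Agol, Storm and Thurston \cite[Theorem 9.1]{AST} proved that cutting a closed hyperbolic $3$--manifold along an incompressible surface does not increase $\Vol$. Applied to the double of $\Mf$, this gives $\GVol(\Mf)\le\Vol(\Mf)$. If $\Mf$ is horizontally prime, then the decomposition with one piece is maximal, and equality holds. Now apply Theorem~\ref{thm:A}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Proposition~\ref{prop:key} applies to each pair $A_{i-1}\subset A_i$, with $G=F$ and $g=\varphi$. So $\GVol(\Mf)\lesssim\sum_i\delta_i\lesssim\|\varphi\|_{\WP}+1$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Horizontally prime mapping tori}\label{ssec:prime examples}
Let $A=\overline{U_+}$ and $B=S-U_-$, and suppose that $W$ is connected. If $\partial A$ and $f\partial B$ are at distance at least $4$ in the curve graph of $W$, then $\Mf$ is horizontally prime.

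Indeed, suppose that $A'$ is a trap strictly between $A$ and $B$. Then both $\partial A'$ and $f\partial A'$ contain non-peripheral curves of $W$. Consecutive terms of the sequence $\partial A,\ \partial A',\ f\partial A',\ f\partial B$ do not cross, so the distance is at most $3$. Thus there is no such trap, and Lemma~\ref{lem:chains} applies.

\subsection{Unbounded volume}
\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $X$ be the infinite cyclic cover of a closed hyperbolic surface $\Sigma$ of genus two, dual to a nonseparating curve. The underlying surface $S$ is the ladder. Let $\rho$ generate the deck group. By \cite[Theorem 1.5]{FKLL1}, there is a compactly supported $h$ such that $f_0=\rho h$ is strongly irreducible. Put $M_0=\overline M_{f_0}$.

Let $\Delta$ be a two-holed torus which is a fundamental domain for $\rho$, lying between the support of $h$ and the attracting end. Let $h'=\rho^kh\rho^{-k}$ be supported beyond $\Delta$. For $g$ supported in $\Delta$, put
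\[ f_g=\rho\,h\,g\,h' . \]
These maps agree with $\rho$ outside a common core. So they are end-periodic and compatible with $X$, and their capacities take finitely many values. The two curves of $\partial\Delta$ cut off neighborhoods of the attracting end which $f_g$ maps into themselves. As in Lemma~\ref{lem:chains}, they decompose $\overline M_{f_g}$ into two copies of $M_0$ with a product $\Sigma\times[0,1]$ between them.

We check that $f_g$ is strongly irreducible. Since $M_0$ is atoroidal and acylindrical with incompressible boundary, so is $\overline M_{f_g}$. A periodic curve would give an essential torus, and a reducing curve would give an essential annulus. Suppose that $l$ is a periodic line. The two ends of a lift of $l$ determine boundary planes of the universal cover of $\overline M_{f_g}$, and both planes are preserved by a nontrivial deck transformation. By acylindricity they coincide. So $l$ is properly homotopic into the set of points which escape to one end of $S$. Its iterates are then properly homotopic into arbitrarily small neighborhoods of that end. Being periodic, $l$ is inessential.

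Maximal horizontal decompositions of the two copies of $M_0$ combine to give one of $\overline M_{f_g}$. Hence $\GVol(\overline M_{f_g})=2\GVol(M_0)$. By Theorem~\ref{thm:A}, $\|f_g\|_{\WP}$ has an upper bound independent of $g$.

It remains to make the volume large, which we do with Agol's blocks, as in \cite{Ago03,FKLL1}. Let $a$ and $b$ be curves meeting once in a one-holed torus $T\subset\Delta$. Let $P$ be the pants decomposition of $\Sigma$ given by $a$, $\partial T$ and $\partial\Delta$. In the product piece of $\overline M_{f_{\mathrm{id}}}$, drill out $P$ at one level, and $n$ curves $b,a,b,\dots$ at successive higher levels. The complement is glued along thrice-punctured spheres from $n$ blocks of volume $\Voct$ and two copies of $M_0$, each with a pants decomposition of one boundary component made parabolic. So it is hyperbolic with totally geodesic boundary, and has volume greater than $n\Voct$.

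Now perform $1/q$ Dehn filling on each component, with respect to the framing given by the level surfaces. The result is $\overline M_{f_{g_n}}$, where $g_n$ is a product of Dehn twists supported in $\Delta$. Apply Thurston's hyperbolic Dehn filling theorem \cite{Thu79} to the double. For large $q$, it gives $\Vol(\overline M_{f_{g_n}})>n\Voct$. A subsequence of the maps $f_{g_n}$ with constant capacity is the required sequence.
\end{proof}

\end{document}
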